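\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dR}{\dot{\mathbb R}}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\XX}{\mathbb X}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\jump}[1]{[\![#1]\!]}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Singular limits for the Stefan problem]
{Singular limits for the linearized two-phase Stefan problem:
a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35R35, 35B25; Secondary: 35B65, 80A22.}
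\keywords{Stefan problem, singular limits, maximal regularity, time traces.}

\begin{document}

\begin{abstract}
Pr\"uss, Saal and Simonett stated a strong convergence theorem for five
singular limits of the linearized two-phase Stefan problem with surface
tension and kinetic undercooling. We show that it holds as stated for two
of these limits and fails for the other three, and we give a short proof
of a corrected theorem that covers all five. The proof rests on a
two-sided maximal regularity estimate that is uniform in both parameters.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the linear model
\begin{equation}\label{sys}
\left\{
\begin{aligned}
(\partial_t-c\Delta)v&=f &&\text{in } J\times\dR^{n+1},\\
\gamma v^\pm-\sigma\Delta_x\rho+\delta\partial_t\rho&=g
   &&\text{on } J\times\R^n,\\
\partial_t\rho+\jump{c\partial_y(v-a\rho_E)}&=h &&\text{on } J\times\R^n,\\
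v(0)=v_0,\qquad \rho(0)&=\rho_0
\end{aligned}
\right.
\end{equation}
of the two-phase Stefan problem with kinetic undercooling $\delta\ge0$ and
surface tension $\sigma\ge0$. The function $\rho_E$ is defined by
\begin{equation}\label{ext}
(\partial_t-c\Delta)\rho_E=0,\qquad \gamma\rho_E^\pm=\rho,\qquad
\rho_E(0)=e^{-|y|(1-\Delta_x)^{1/2}}\rho_0 .
\end{equation}
Here $J=(0,T)$ and $\dR^{n+1}=\{(x,y)\in\R^n\times\R:y\ne0\}$. Superscripts
$\pm$ refer to the phases $\pm y>0$, $\gamma$ is the trace at $y=0$, and
$\jump{u}=\gamma u^+-\gamma u^-$. The coefficients $c=c_\pm>0$ and
$a=a_\pm(\mu)\in\R$ are constant in each phase. We assume that $a_\pm$ is a
continuous function of $\mu=(\delta,\sigma)\in[0,\infty)^2$ with $a_\pm(0)>0$.

Pr\"uss, Saal and Simonett \cite{PSS13} distinguish five singular limits:
\begin{itemize}
\item[(L1)] $(\delta,\sigma)\to(0,0)$ with $\delta,\sigma>0$,
\item[(L2)] $(\delta,\sigma)\to(\delta_0,0)$ with $\delta_0>0$,
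\item[(L3)] $(\delta,\sigma)\to(0,\sigma_0)$ with $\sigma_0>0$,
\item[(L4)] $(\delta,0)\to(0,0)$,
\item[(L5)] $(0,\sigma)\to(0,0)$.
\end{itemize}
Their main result \cite[Theorem~1.2]{PSS13} asserts strong convergence of the
solutions in each case. \emph{It cannot be proved in full as stated, because it is
false for} (L1), (L3) \emph{and} (L5); see Proposition~\ref{counter}.
We prove it as stated for (L2) and (L4). For the other three limits we
prove the same conclusion under an additional condition on the initial
traces, which is also necessary for (L3) and (L5).

Fix $3<p<\infty$ and $0<R,T<\infty$. The parameter $\mu$ ranges over
$[0,R]^2$, and constants $C$ never depend on $\mu$ or on the data. We write
$A\approx B$ for $C^{-1}A\le B\le CA$, and $1/2p$ for $1/(2p)$.
Let $B^s=B^s_{pp}(\R^n)$, with norm $|\cdot|_s$; this is
$W^s_p(\R^n)$ if $s>0$ is not an integer. Set
\begin{align*}
\EE^1&=W^1_p(J,L_p(\dR^{n+1}))\cap L_p(J,W^2_p(\dR^{n+1})),\\
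\FF^2&=W^{1-1/2p}_p(J,L_p(\R^n))\cap L_p(J,B^{2-1/p}),\\
\FF^3&=W^{1/2-1/2p}_p(J,L_p(\R^n))\cap L_p(J,B^{1-1/p}),
\end{align*}
and let $\EE^2(\mu)$ be the space with norm
\begin{equation}\label{norm}
\|\rho\|_\mu=\|\rho\|_{\FF^2}+\|\partial_t\rho\|_{\FF^3}
+\|\delta\partial_t\rho\|_{\FF^2}+\|\sigma\Delta_x\rho\|_{\FF^2}.
\end{equation}
It is the space of \cite{PSS13}, with a uniformly equivalent norm
(see Section~\ref{sec:mr}). Solutions $z=(v,\rho,\rho_E)$ and data
$d=(f,g,h,v_0,\rho_0)$ are measured in
\begin{align*}
\EE(\mu)&=\EE^1\times\EE^2(\mu)\times\EE^1,\\
\FF&=L_p(J\times\dR^{n+1})\times\FF^2\times\FF^3\times
W^{2-2/p}_p(\dR^{n+1})\times B^{2-2/p}.
\end{align*}
Evaluating \eqref{sys} at $t=0$ shows that $\partial_t\rho(0)$ must equal
\begin{equation}\label{q0}
q_0:=h(0)-\jump{c\partial_yv_0}-(a_+c_++a_-c_-)(1-\Delta_x)^{1/2}\rho_0,
\end{equation}
and that the data must satisfy
\begin{equation}\label{comp}
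\gamma v_0^\pm-\sigma\Delta_x\rho_0+\delta q_0=g(0).
\end{equation}
The dependence on $\mu$ is governed by the weighted traces
\[
\begin{array}{c|l|l}
i&\quad\Theta_\mu^i(\rho_0,q_0)&\quad\XX^i\\ \hline
1&\rho_0&B^{2-2/p}\rule{0pt}{2.6ex}\\
2&\delta^{1/p}\rho_0&B^{2-1/p}\\
3&\sigma^{1-1/p}\rho_0&B^{4-4/p}\\
4&\sigma^{1-1/p}(\delta+\sigma)^{1/p}\rho_0&B^{4-3/p}\\
5&q_0&B^{1-3/p}\\
6&\sigma^{1-3/p}q_0&B^{2-6/p}\\
7&\delta^{3/2p}(\delta+\sigma)^{1-3/2p}q_0&B^{2-3/p}
\end{array}
\]
We put $\Theta_\mu=(\Theta_\mu^1,\dots,\Theta_\mu^7)$ and
$\XX=\XX^1\times\dots\times\XX^7$. A component with weight zero is zero.
We call $d$ \emph{admissible} for $\mu$ if $d\in\FF$, \eqref{comp} holds,
and $\Theta_\mu(\rho_0,q_0)\in\XX$.

The first theorem is the uniform estimate.

\begin{theorem}\label{thm:mr}
Problem \eqref{sys}--\eqref{ext} has a solution $z\in\EE(\mu)$ if and only
if $d$ is admissible for $\mu$. The solution is unique, and
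\begin{equation}\label{twosided}
\|z\|_{\EE(\mu)}\approx\|d\|_{\FF}+\|\Theta_\mu(\rho_0,q_0)\|_{\XX}
\qquad(\mu\in[0,R]^2).
\end{equation}
\end{theorem}

The second describes the limits. Here and below
$\mu\to\mu_0=(\delta_0,\sigma_0)$ along an arbitrary sequence in $[0,R]^2$.

\begin{theorem}\label{thm:conv}
Let $d^\mu$ be admissible for $\mu$, for $\mu_0$ and each $\mu$ in the
sequence, and let $z^\mu$ be the solution. The following are equivalent.
\begin{itemize}
\item[(i)] $d^\mu\to d^{\mu_0}$ in $\FF$ and
$\Theta_\mu(\rho_0^\mu,q_0^\mu)\to
\Theta_{\mu_0}(\rho_0^{\mu_0},q_0^{\mu_0})$ in $\XX$.
\item[(ii)] $z^\mu\to z^{\mu_0}$ in $\EE(0)$, and
$\delta\partial_t\rho^\mu\to\delta_0\partial_t\rho^{\mu_0}$,
$\sigma\Delta_x\rho^\mu\to\sigma_0\Delta_x\rho^{\mu_0}$ in $\FF^2$.
\end{itemize}
They imply
\begin{equation}\label{conv}
z^\mu\to z^{\mu_0}\quad\text{in }\EE(\mu_0).
\end{equation}
Conversely, \eqref{conv} implies \textup{(i)} and \textup{(ii)} if
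$g^\mu\to g^{\mu_0}$ in $\FF^2$ and either $\mu_0\neq0$ or
$\delta\sigma=0$ along the sequence.
\end{theorem}

In \cite[Theorem~1.2]{PSS13}, \eqref{conv} is asserted for
$\delta\ge\delta_0$ and $\sigma\ge\sigma_0$ under the following hypotheses,
where $\chi^\mu=h^\mu(0)-\jump{c\partial_yv_0^\mu}$.
\begin{itemize}
\item[(H0)] Each $d^\mu$ lies in $\FF$ and satisfies \eqref{comp}. Moreover
$\rho_0^\mu\in B^{4-3/p}$ if $\mu\ne0$, and $\sigma\chi^\mu\in B^{2-6/p}$ if
$\delta=0$.
\item[(H1)] $d^\mu\to d^{\mu_0}$ in $\FF$. If $\mu_0\ne0$, then
$\rho_0^\mu\to\rho_0^{\mu_0}$ in $B^{4-3/p}$.
\item[(H2)] If $\delta_0=0$, then $\sigma\chi^\mu\to\sigma_0\chi^{\mu_0}$ in
$B^{2-6/p}$.
\item[(H3)] If $\mu_0=0$, then $(\delta+\sigma)\rho_0^\mu\to0$ in
$B^{4-3/p}$ along those $\mu$ with $\delta>0$.
\end{itemize}
(For $p=6$ we read their $W^{2-6/p}_p$ as $B^1$. The next two results also
hold if the smaller space $W^1_6$ is used in the hypotheses.)

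\begin{corollary}\label{cor}
Assume \textup{(H0)--(H3)}.
\begin{itemize}
\item[(a)] If $\delta_0>0$, in particular for \textup{(L2)}, then
\eqref{conv} holds.
\item[(b)] If $\delta_0=0<\sigma_0$, then \eqref{conv} holds if and only if
$|\delta^{3/2p}q_0^\mu|_{2-3/p}\to0$.
\item[(c)] If $\mu_0=0$, then \eqref{conv} holds provided that
\begin{equation}\label{extra}
|\sigma^{1-1/p}\rho_0^\mu|_{4-4/p}+|\sigma^{1-3/p}q_0^\mu|_{2-6/p}
+|\delta^{3/2p}\sigma^{1-3/2p}q_0^\mu|_{2-3/p}\to0 .
\end{equation}
This condition is void for \textup{(L4)} and necessary for \textup{(L5)}.
\end{itemize}
\end{corollary}

\begin{proposition}\label{counter}
For each of \textup{(L1)}, \textup{(L3)} and \textup{(L5)} there are smooth
data that satisfy \textup{(H0)--(H3)} and violate \eqref{conv}.
\end{proposition}

\begin{remark}
(a) The additional conditions hold whenever $(\rho_0^\mu,q_0^\mu)$ stays
bounded in $B^{4-3/p}\times B^{2-3/p}$, in particular for zero time traces.
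For (L1), condition \eqref{extra} is necessary for
Theorem~\ref{thm:conv}(ii); we do not claim that it is necessary for
\eqref{conv} alone.

(b) The error in \cite{PSS13} lies in Lemma~3.2, which claims one extension
of $(\rho_0,q_0)$ that is bounded in all regularity classes at once. Its proof
treats $u\mapsto e^{-t(1-\Delta_x)^\alpha}u(t)$ as a bounded operator on
$W^s_p(J,W^r_p(\R^n))$. For $s>1/p$ this fails already for $u$
independent of $t$. Our extension depends on $\mu$.

(c) Theorem~\ref{thm:mr} contains the existence and uniqueness assertions of
\cite[Theorem~1.1]{PSS13}, and \eqref{twosided} replaces the uniform estimate
stated there, which fails by \eqref{small} and \eqref{large} below. It also
shows that $\rho_0\in B^{4-3/p}$ is not necessary for solvability if
$\sigma=0<\delta$.
\end{remark}

The $L_p$-theory of \eqref{sys} for fixed parameters goes back to
\cite{EPS03,PSS07,DPZ08}. Singular limits of nonlinear Stefan problems are
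studied in \cite{BD92,Tao96,HS17}. Time traces of spaces such as
$\EE^2(\mu)$, for fixed $\mu$, are treated in \cite{DPZ08,DSS08,MS12,MV14}.
Parameter-dependent trace spaces attached to a Newton polygon appear, in an
elliptic $L_2$-setting, in \cite{DMV00}. We know of no earlier correction of
\cite{PSS13}.

From \cite{PSS13} we take the reduction to zero time traces, the boundary
symbol, and the idea of estimating it through the arguments of its terms and
a large exponential weight. We use none of the results of that paper. The
scalar Marcinkiewicz theorem replaces the $\mathcal H^\infty$-calculus,
$\mathcal R$-boundedness and the mixed derivative theorem. The case-by-case
convergence proof is replaced by one density argument, modelled on the
equivalence theorem of Lax and Richtmyer \cite{LR56}.

\section{Maximal regularity}\label{sec:mr}

The norm used for $\rho$ in \cite{PSS13} is
$\|\rho\|_{Y_0}+\delta\|\rho\|_{Y_1}+\sigma\|\rho\|_{Y_2}$, where
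\begin{align*}
Y_0&=W^{3/2-1/2p}_p(J,L_p)\cap W^1_p(J,B^{1-1/p})\cap L_p(J,B^{2-1/p}),\\
Y_1&=W^{2-1/2p}_p(J,L_p)\cap W^1_p(J,B^{2-1/p}),\\
Y_2&=W^{3/2-1/2p}_p(J,L_p)\cap W^{1-1/2p}_p(J,W^2_p)\cap L_p(J,B^{4-1/p}).
\end{align*}
These spaces are normed by $\|\rho\|_{\FF^2}+\|\partial_t\rho\|_{\FF^3}$, by
$\|\rho\|_{\FF^2}+\|\partial_t\rho\|_{\FF^2}$, and by
$\|(1-\Delta_x)\rho\|_{\FF^2}+\|\partial_t\rho\|_{W_p^{1/2-1/2p}(J,L_p)}$,
respectively. Since $\delta,\sigma\le R$, their norm is uniformly equivalent to
\eqref{norm}. Extension in $t$ by higher order reflection, followed by
mollification, shows that $W^\infty_p:=\bigcap_kW^k_p(J\times\R^n)$ is dense
in $\EE^2(\mu)$.

Besides real interpolation and the Littlewood--Paley description of $B^s$
\cite{BL76,Tri78}, we use four classical facts. None involves $\mu$.

\begin{itemize}
\item[(F1)] \emph{Traces} \cite{LSU68,Tri78,MS12}. The following maps are
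bounded, and the traces in $t$ and $y$ commute:
\begin{align*}
u\mapsto(u(0),\gamma u^\pm,\gamma\partial_yu^\pm)&:\
 \EE^1\to W^{2-2/p}_p(\dR^{n+1})\times\FF^2\times\FF^3,\\
u\mapsto(\gamma u^\pm,\gamma\partial_yu^\pm)&:\
 W^{2-2/p}_p(\dR^{n+1})\to B^{2-3/p}\times B^{1-3/p},\\
u\mapsto u(0)&:\ \FF^2\to B^{2-3/p}\ \text{ and }\ \FF^3\to B^{1-3/p},\\
u\mapsto e^{-|y|(1-\Delta_x)^{1/2}}u&:\ B^{2-3/p}\to W^{2-2/p}_p(\dR^{n+1}).
\end{align*}
\item[(F2)] \emph{The heat equation in a half-space}
\cite[Chapter~IV]{LSU68}, \cite{DHP07}. Let $f\in L_p$,
$u_0\in W^{2-2/p}_p$ and $\phi\in\FF^2$ with $\gamma u_0=\phi(0)$. Then
$(\partial_t-c_\pm\Delta)u=f$, $u(0)=u_0$, $\gamma u=\phi$ has a unique
solution of class $\EE^1$, bounded by the norms of the data. The same holds
for the Neumann condition $\gamma\partial_yu=\phi\in\FF^3$ if
$\gamma\partial_yu_0=\phi(0)$.
\item[(F3)] \emph{The Marcinkiewicz theorem} \cite[Chapter~IV, \S6]{Ste70}.
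A smooth function $S$ on $\R^N$ with
$|\zeta^\alpha\partial^\alpha S(\zeta)|\le1$ for all $\alpha\in\{0,1\}^N$ is a
Fourier multiplier on $L_p(\R^N)$, of norm at most $C(p,N)$.
\item[(F4)] \emph{Hardy's inequality} \cite[Section~2]{MS12}. For $1/p<s<1$
and $X=L_p(\R^n)$ or $W^2_p(\R^n)$, we have
$W^s_p(J,X)\hookrightarrow C^{s-1/p}(\bar J,X)$ and
\[
\|t^{-s}(u-u(0))\|_{L_p(J,X)}\le C\|u\|_{W^s_p(J,X)}.
\]
\end{itemize}

\subsection{Zero time traces}

Let ${}_0\FF^2$ and ${}_0\FF^3$ be the subspaces defined by $u(0)=0$, and let
${}_0\EE^2(\mu)$ be defined by $\rho(0)=\partial_t\rho(0)=0$. Their elements
are extended by zero to $t<0$. For $\Re\lambda\ge1$ and $\xi\in\R^n$ put
\[
\omega_\pm=\sqrt{c_\pm(\lambda+c_\pm|\xi|^2)},\qquad
m=\lambda+\sum_\pm\bigl(a_\pm(\mu)+\delta\lambda+\sigma|\xi|^2\bigr)\omega_\pm,
\]
\[
r=(|\lambda|+|\xi|^2)^{1/2},\qquad
\Lambda=|\lambda|+(1+\delta|\lambda|+\sigma|\xi|^2)\,r .
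\]
Note that $|\omega_\pm|\approx r$.

\begin{lemma}\label{symbol}
There is a $\kappa\ge1$ such that $\Lambda\le C|m|$ for $\Re\lambda\ge\kappa$,
$\xi\in\R^n$ and $\mu\in[0,R]^2$.
\end{lemma}

\begin{proof}
By conjugation we may assume $\Im\lambda\ge0$. Let $m_0$ be $m$ with
$a_\pm(0)>0$ in place of $a_\pm(\mu)$. Since $\arg\lambda\in[0,\pi/2]$ and
$\arg\omega_\pm\in[0,\pi/4]$, every term of $m_0$ has its argument in
$[0,3\pi/4]$. So $|m_0|$ is at least $\cos(3\pi/8)$ times the sum of their
moduli, and $\Lambda\le C|m_0|$.

By continuity, for each $\eps>0$ we have
$|a_\pm(\mu)-a_\pm(0)|\le\eps+C_\eps(\delta+\sigma)$ on $[0,R]^2$.
If $\Re\lambda\ge\kappa$, then $\delta r\le\Lambda/\kappa$ and
$\sigma r\le\sigma r^2/\sqrt\kappa\le(R+1)\Lambda/\sqrt\kappa$. Hence
$|m-m_0|\le C(\eps+C_\eps\kappa^{-1/2})\Lambda$. This is at most $|m_0|/2$ if
we choose first $\eps$ small and then $\kappa$ large.
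\end{proof}

Fix this $\kappa$. Consider the algebra of smooth functions $S(\lambda,\xi)$ on
$\{\Re\lambda\ge\kappa\}\times\R^n$ that are holomorphic in $\lambda$ and whose
derivatives of all orders grow at most polynomially. It contains $\omega_\pm$,
$m$ and their reciprocals. It acts on $e^{\kappa t}\mathcal S'(\R^{1+n})$ by
\[
S(D)u=e^{\kappa t}\mathcal F^{-1}
\bigl[S(\kappa+i\tau,\xi)\,\mathcal F(e^{-\kappa t}u)\bigr].
\]
By the Paley--Wiener theorem, $S(D)u$ vanishes for $t<t_0$ whenever $u$ does.
The algebra therefore acts on the space $\mathcal D_+$ of restrictions to
$(-\infty,T)\times\R^n$ of those $u$ that vanish for $t<0$. In particular,
$\omega_\pm(D)$ and $m(D)$ are bijections of $\mathcal D_+$.

If $u\in\EE^1$, $(\partial_t-c\Delta)u=0$ and $u(0)=0$, then
\begin{equation}\label{DN}
\mp c_\pm\gamma\partial_yu^\pm=\omega_\pm(D)\gamma u^\pm .
\end{equation}
Indeed, if $\gamma u^\pm$ is a test function supported in $t>0$, then
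$u^\pm=e^{-\omega_\pm|y|/c_\pm}(D)\gamma u^\pm$. The general case follows
from (F1), (F2) and the density of such functions in ${}_0\FF^2$. As both the
Dirichlet and the Neumann problem are well posed, \eqref{DN} shows that
\begin{equation}\label{iso}
\omega_\pm(D):{}_0\FF^2\to{}_0\FF^3\quad\text{is an isomorphism.}
\end{equation}

\begin{proposition}\label{zero}
For each $\ell\in{}_0\FF^3$ there is a unique $\rho\in{}_0\EE^2(\mu)$ with
$m(D)\rho=\ell$, and $\|\rho\|_\mu\le C\|\ell\|_{\FF^3}$.
\end{proposition}

\begin{proof}
Let $S$ be one of the four symbols
\[
\lambda/m,\qquad\omega_+/m,\qquad\delta\lambda\omega_+/m,\qquad
\sigma|\xi|^2\omega_+/m .
\]
With $\lambda=\kappa+i\tau$ and $\zeta=(\tau,\xi)$, write $F\prec w$ if
$|\zeta^\alpha\partial_\zeta^\alpha F|\le Cw$ for all $\alpha\in\{0,1\}^{1+n}$.
Direct differentiation gives $\lambda\prec|\lambda|$, $|\xi|^2\prec|\xi|^2$ and
$\omega_\pm\prec r$. By Leibniz' rule, $m$ and the four numerators are
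$\prec\Lambda$. Lemma~\ref{symbol} then gives $1/m\prec1/\Lambda$, so
$S\prec1$. By (F3), $S(D)$ is bounded on $L_p(J\times\R^n)$, uniformly in $\mu$.

Put $s=1/2-1/2p\in(1/p,1/2)$, and let $\|\cdot\|$ be the norm of
$L_p((-\infty,T)\times\R^n)$. By (F4), a function $u$ that vanishes for $t<0$
lies in ${}_0\FF^3$ exactly when
\[
\|u\|^p+\int_0^\infty\frac{\|u-u(\cdot-t',\cdot)\|^p}{(t')^{1+sp}}\dd t'
+\int_{\R^n}\frac{\|u-u(\cdot,\cdot-x')\|^p}{|x'|^{n+2sp}}\dd x'
\]
is finite, and this expression is equivalent to $\|u\|_{\FF^3}^p$. Since $S(D)$
commutes with these translations, it is uniformly bounded on ${}_0\FF^3$.

The only solution in $\mathcal D_+$ is $\rho=m^{-1}(D)\ell$. We have just shown
that $\partial_t\rho$ and the images of $\rho$, $\delta\partial_t\rho$,
$\sigma\Delta_x\rho$ under $\omega_+(D)$ lie in ${}_0\FF^3$, with norms at most
$C\|\ell\|_{\FF^3}$. Now apply \eqref{iso} and the injectivity of $\omega_+(D)$
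on $\mathcal D_+$.
\end{proof}

\subsection{Inhomogeneous time traces}

Lemma~\ref{trace} in the Appendix identifies $\|\Theta_\mu(\rho_0,q_0)\|_\XX$
as the trace norm of $\EE^2(\mu)$. With it we prove the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:mr}]
If $z\in\EE(\mu)$ is a solution, then (F1) and Lemma~\ref{trace}(i) show that
$\partial_t\rho(0)=q_0$, that $d$ is admissible, and that the right side of
\eqref{twosided} is at most $C\|z\|_{\EE(\mu)}$.

Conversely, let $d$ be admissible. Take any $\rho\in\EE^2(\mu)$ with
$\rho(0)=\rho_0$ and $\partial_t\rho(0)=q_0$. By \eqref{comp}, (F1) and (F2),
the Dirichlet problems
\[
(\partial_t-c\Delta)v=f,\qquad
\gamma v^\pm=g+\sigma\Delta_x\rho-\delta\partial_t\rho,\qquad v(0)=v_0
\]
and \eqref{ext} have unique solutions $v,\rho_E\in\EE^1$. It remains to choose
$\rho$ so that the residual
\[
\ell(\rho):=h-\partial_t\rho-\jump{c\partial_y(v-a\rho_E)}
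\]
vanishes. By \eqref{q0} we have $\ell(\rho)\in{}_0\FF^3$, and
\begin{equation}\label{res}
\|v\|_{\EE^1}+\|\rho_E\|_{\EE^1}+\|\ell(\rho)\|_{\FF^3}
\le C(\|d\|_\FF+\|\rho\|_\mu).
\end{equation}
Lemma~\ref{trace}(ii) provides one such function $\eta$, with
$\|\eta\|_\mu\le C\|\Theta_\mu(\rho_0,q_0)\|_\XX$. The others are
$\eta+\tilde\rho$ with $\tilde\rho\in{}_0\EE^2(\mu)$. Applying \eqref{DN} to the
resulting changes in $v$ and $\rho_E$, we find
\[
\ell(\eta+\tilde\rho)=\ell(\eta)-m(D)\tilde\rho .
\]
By Proposition~\ref{zero} this vanishes for exactly one $\tilde\rho$, and
$\|\tilde\rho\|_\mu\le C\|\ell(\eta)\|_{\FF^3}$. Using \eqref{res} for $\eta$
and then for $\eta+\tilde\rho$ completes the proof of \eqref{twosided}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Every pair $w=(v,\rho)\in\EE^1\times\EE^2(\mu)$ with $\gamma v^+=\gamma v^-$
determines $\rho_E$ through \eqref{ext}, and data $d$ through \eqref{sys}. Set
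\[
U_\mu w=(v,\rho,\rho_E,\delta\partial_t\rho,\sigma\Delta_x\rho),\qquad
V_\mu w=\bigl(d,\Theta_\mu(\rho(0),\partial_t\rho(0))\bigr).
\]
These maps are linear, with values in the fixed spaces
$\EE(0)\times\FF^2\times\FF^2$ and $\FF\times\XX$. By \eqref{twosided},
$\|U_\mu w\|\approx\|V_\mu w\|$. With $w^\mu=(v^\mu,\rho^\mu)$, statement (i)
reads $V_\mu w^\mu\to V_{\mu_0}w^{\mu_0}$, and (ii) reads
$U_\mu w^\mu\to U_{\mu_0}w^{\mu_0}$.

Given $\eps>0$, pick $\eta\in W^\infty_p$ with
$\|\eta-\rho^{\mu_0}\|_{\mu_0}\le\eps$, and put $w=(v^{\mu_0},\eta)$. Then
$U_\mu w$ and $V_\mu w$ are defined for all $\mu$ and are continuous in $\mu$.
At $\mu_0$ they are within $C\eps$ of $U_{\mu_0}w^{\mu_0}$ and
$V_{\mu_0}w^{\mu_0}$. Therefore
\begin{align*}
\limsup\|U_\mu w^\mu-U_{\mu_0}w^{\mu_0}\|
&\le\limsup\|U_\mu(w^\mu-w)\|+C\eps\\
&\le C\limsup\|V_\mu(w^\mu-w)\|+C\eps\\
&\le C\limsup\|V_\mu w^\mu-V_{\mu_0}w^{\mu_0}\|+C\eps,
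\end{align*}
and the same holds with $U$ and $V$ interchanged. So (i) and (ii) are equivalent.

By \eqref{norm}, (ii) implies \eqref{conv}. Conversely, if \eqref{conv} holds
and $g^\mu\to g^{\mu_0}$, then
$\delta\partial_t\rho^\mu-\sigma\Delta_x\rho^\mu=g^\mu-\gamma v^\mu$ converges
in $\FF^2$ to its value at $\mu_0$. If $\mu_0\ne0$, one of the two terms on the
left converges by \eqref{conv}. If $\delta\sigma=0$, one of them is zero. In
both cases (ii) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By (H0), we have $q_0^\mu\in B^{2-3/p}$ if $\delta>0$, from \eqref{comp}, and
$q_0^\mu\in B^{2-6/p}$ if $\delta=0<\sigma$, from \eqref{q0}. So the data are
admissible, and by Theorem~\ref{thm:conv} we only have to examine the seven
components of $\Theta_\mu$. Components 1 and 5 converge by (H1), and so do
components 2--4 if $\mu_0\ne0$.

(a) By \eqref{comp} and (H1), $q_0^\mu$ converges in $B^{2-3/p}$. This settles
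components 6 and 7.

(b) Component 6 converges by (H1) and (H2). The stated condition is the
convergence of component 7.

(c) By \eqref{comp} and (H1), $\delta q_0^\mu-\sigma\Delta_x\rho_0^\mu\to0$ in
$B^{2-3/p}$. Together with (H3), or directly where $\delta=0$, this gives
\[
|(\delta+\sigma)\rho_0^\mu|_{4-3/p}+|\delta q_0^\mu|_{2-3/p}\to0 .
\]
Hence component 4 tends to zero. So does component 2, since
$|\delta^{1/p}u|_{2-1/p}\le C|u|_{2-2/p}^{1-1/p}\,|\delta u|_{3-2/p}^{1/p}$.
The convergence of components 3, 6 and 7 is then equivalent to \eqref{extra}.
\end{proof}

\section{Counterexamples}

\begin{proof}[Proof of Proposition~\ref{counter}]
Let $\beta=1-3/p\in(0,1)$. Choose a real $\Phi\in C_c^\infty(\R^n)$ such that
$\varphi=\Delta\Phi$ has $\|\varphi\|_2=1$. For large integers $k$ put
$\varphi_k=k^{n/p}\varphi(k\,\cdot)$ and take the data
\[
f=0,\qquad v_0=0,\qquad\rho_0=0,\qquad h=e^{-k^2t}\varphi_k,\qquad g=\delta h .
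\]
Then $q_0=\varphi_k$, and (H0) holds. By scaling,
\[
|\varphi_k|_s\approx k^s\quad(s>0),\qquad
\|h\|_{\FF^3}\le Ck^\beta,\qquad\|g\|_{\FF^2}\le C\delta k^{1+\beta}.
\]
The limit data will be zero, so $z^{\mu_0}=0$. To obtain a family indexed by
all $\mu$, as in \cite{PSS13}, take zero data off the sequences below.

\smallskip
\emph{The limits} (L1) \emph{and} (L5). This argument uses only the equations,
(F1) and (F4). Let $\sigma=k^{-\beta}$ and $0\le\delta\le(\sigma k^2)^{-1}$.
Then $\delta k\le1$, so
\begin{equation}\label{small}
\|d\|_\FF+\sigma|h(0)|_{2-6/p}\le Ck^\beta .
\end{equation}
Put $M=\|z\|_{\EE(0)}+\|g\|_{\FF^2}$. We have $\rho(0)=0$,
$\partial_t\rho(0)=\varphi_k$ and
$\sigma\Delta_x\rho=(\gamma v-g)+\delta\partial_t\rho$. The H\"older embedding
in (F4), applied to $\partial_t\rho\in\FF^3$ and $\gamma v-g\in\FF^2$, gives
\[
\|\partial_t\rho(t)-\varphi_k\|_p\le CMt^{\beta/2},\qquad
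\sigma\|\Delta_x\rho(t)\|_p\le CMt^{\beta/2}(t^{1/2}+\delta).
\]
The function $\psi_k=k^{n/p'}\varphi(k\,\cdot)$ satisfies
$\langle\varphi_k,\psi_k\rangle=1$ and $\|\psi_k\|_{p'}=\|\varphi\|_{p'}$.
Since $\varphi=\Delta\Phi$, we also have
$|\langle u,\psi_k\rangle|\le Ck^{-2}\|\Delta_xu\|_p$. Take
$t=(\sigma k^2)^{-2}$, which lies in $J$ for large $k$. Then
$\delta\le t^{1/2}$, and
\[
t=\langle\rho(t),\psi_k\rangle
-\int_0^t\langle\partial_t\rho(t')-\varphi_k,\psi_k\rangle\dd t'
\le CMt^{1+\beta/2}.
\]
Thus $M\ge C^{-1}(\sigma k^2)^\beta=C^{-1}k^{\beta(2-\beta)}$. Since
$\beta(2-\beta)>\beta$, \eqref{small} yields
\begin{equation}\label{large}
\|z\|_{\EE(0)}\ge C^{-1}k^{\beta(2-\beta)}\qquad\text{for large }k .
\end{equation}
After division by $k^{\beta(2-\beta)}$ the data satisfy (H1)--(H3), while the
solutions stay away from zero in $\EE(0)$.

\smallskip
\emph{The limit} (L3). Let $\sigma=\sigma_0$ and $\delta=k^{\beta-1}$. Then
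$\|d\|_\FF+|h(0)|_{2-6/p}\le C\delta k^{1+\beta}$, whereas
$|\delta^{3/2p}q_0|_{2-3/p}\approx\delta^{3/2p}k^{1+\beta}$. After division by
$\delta^{3/2p}k^{1+\beta}$ the data satisfy (H1)--(H3) and violate the
condition in Corollary~\ref{cor}(b).
\end{proof}

\section{Appendix}

It remains to determine the time traces of $\EE^2(\mu)$. The tools are the
classical ones for Besov spaces, namely the $K$-functional for the trace and a
dyadic sum for the extension \cite{BL76,Tri78}. The point is to choose the time
scale of each dyadic piece according to $\mu$.

\begin{lemma}\label{trace}
\textup{(i)} Every $\rho\in\EE^2(\mu)$ satisfies
$\|\Theta_\mu(\rho(0),\partial_t\rho(0))\|_\XX\le C\|\rho\|_\mu$.

\textup{(ii)} If $\Theta_\mu(\rho_0,q_0)\in\XX$, there is an
$\eta\in\EE^2(\mu)$ with $\eta(0)=\rho_0$, $\partial_t\eta(0)=q_0$ and
$\|\eta\|_\mu\le C\|\Theta_\mu(\rho_0,q_0)\|_\XX$.
\end{lemma}

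\begin{proof}
Let $P_j$, $j\ge0$, be the Littlewood--Paley blocks in $x$, and write $k=2^j$.
Thus $|u|_s\approx\|(k^s\|P_ju\|_p)\|_{\ell_p}$. With
\[
\alpha(k)=k^{2-2/p}(1+\sigma k^2)^{1-1/p}(1+\delta k)^{1/p},
\]
expanding the brackets shows that $\|\Theta_\mu(\rho_0,q_0)\|_\XX$ is
equivalent to the sum of
\begin{gather}
\bigl\|(\alpha(k)\|P_j\rho_0\|_p)\bigr\|_{\ell_p}+|\sigma\rho_0|_{4-3/p},
\label{N0}\\
|q_0|_{1-3/p}+|\delta q_0|_{2-3/p}+|\sigma^{1-3/p}q_0|_{2-6/p}
+|\delta^{3/2p}\sigma^{1-3/2p}q_0|_{2-3/p}.\label{N1}
\end{gather}

(i) Put $\rho_0=\rho(0)$ and $q_0=\partial_t\rho(0)$. The time traces in (F1),
applied to $\sigma(1-\Delta_x)\rho$, $\partial_t\rho$ and
$\delta\partial_t\rho$, bound the last term of \eqref{N0} and the first two
terms of \eqref{N1}. Next, the sequences
\[
X_j=k^{2-1/p}(1+\sigma k^2)\|P_j\rho\|_{L_p(J,L_p)},\qquad
Z_j=k^{1-1/p}(1+\delta k)\|P_j\rho\|_{W^1_p(J,L_p)}
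\]
have $\ell_p$-norms at most $C\|\rho\|_\mu$. Integrating the derivative of
$(1-t/T)\|u(t)\|^p$ gives
$\|u(0)\|\le C\|u\|_{L_p(J)}^{1-1/p}\|u\|_{W^1_p(J)}^{1/p}$. Hence
$\alpha(k)\|P_j\rho_0\|_p\le CX_j^{1-1/p}Z_j^{1/p}\le C(X_j+Z_j)$, and
\eqref{N0} is bounded.

For the last two terms of \eqref{N1} we may assume $\sigma>0$. Let
$i\in\{1,2\}$, $s=i/2-1/2p$, $\theta=1-3/(ip)$ and $\nu>0$. We claim that
\begin{equation}\label{Kest}
\nu^\theta|q_0|_{2\theta}\le C\bigl(\|\partial_t\rho\|_{W^s_p(J,L_p)}
+\nu\|\rho\|_{W^{1-1/2p}_p(J,W^2_p)}\bigr).
\end{equation}
Let $K(\cdot)$ be the $K$-functional of $q_0$ for the couple $(L_p,W^2_p)$. For
$t\in J$, the splitting
$q_0=t^{-1}\int_0^t(q_0-\partial_t\rho)\dd t'+t^{-1}(\rho(t)-\rho_0)$ gives
\[
t^{-s}K(\nu t^{i/2})\le
\frac1t\int_0^t\frac{\|\partial_t\rho(t')-q_0\|_p}{(t')^{s}}\dd t'
+\nu\,\frac{\|\rho(t)-\rho_0\|_{W^2_p}}{t^{1-1/2p}} .
\]
For $t\ge T$ we use $K\le\|q_0\|_p$ and $sp>1$. By (F4) and the
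$L_p$-boundedness of the averaging operator, the $L_p(0,\infty)$-norm of
$t^{-s}K(\nu t^{i/2})$ is at most the right side of \eqref{Kest}. The
substitution $\tau=\nu t^{i/2}$ shows that this norm is a constant times
$\nu^\theta$ times the norm of $q_0$ in
$(L_p,W^2_p)_{\theta,p}=B^{2\theta}$. This proves \eqref{Kest}. The choice
$(i,\nu)=(1,\sigma)$ bounds the third term of \eqref{N1}. If $\delta>0$, the
choice $(i,\nu)=(2,\sigma/\delta)$, multiplied by $\delta$, bounds the fourth.

(ii) Let $\psi\in C_c^\infty(\R)$, and let $u_j\in L_p(\R^n)$ have spectrum in
$\{|\xi|\le2k\}$. Let $b_j>0$, and suppose that $r_j=\max\{k,b_j^{1/2}\}$
satisfies $r_{j+1}\ge2r_j$. We first show that
\begin{equation}\label{sum}
\begin{gathered}
\Bigl\|\sum_j\psi(b_jt)u_j\Bigr\|_\mu
\le C\bigl\|(w_j\|u_j\|_p)\bigr\|_{\ell_p},\\
w_j=b_j^{-1/p}r_j^{1-1/p}\bigl(b_j+r_j(1+\delta b_j+\sigma k^2)\bigr).
\end{gathered}
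\end{equation}
Let $H_0=L_p(J,L_p)$ and $H_1=W^1_p(J,L_p)\cap L_p(J,W^2_p)$. For
$0<\theta<1$, the space $(H_0,H_1)_{\theta,p}$ embeds into
$W^\theta_p(J,L_p)\cap L_p(J,B^{2\theta})$. The numbers $r_j^{-2}$ lie in
distinct dyadic intervals, so the discrete $J$-method
\cite[\S\S3.2--3.3]{BL76} gives
\[
\Bigl\|\sum_jF_j\Bigr\|_{(H_0,H_1)_{\theta,p}}\le
C\bigl\|\bigl(r_j^{2\theta}(\|F_j\|_{H_0}+r_j^{-2}\|F_j\|_{H_1})\bigr)
\bigr\|_{\ell_p}.
\]
For $F_j=\psi(b_jt)u_j$, Bernstein's inequality bounds
$\|F_j\|_{H_0}+r_j^{-2}\|F_j\|_{H_1}$ by $Cb_j^{-1/p}\|u_j\|_p$. Replacing
$F_j$ by $\partial_tF_j$ or $\Delta_xF_j$ costs a factor $b_j$ or $k^2$. Taking
$2\theta=2-1/p$ for $\FF^2$ and $2\theta=1-1/p$ for $\FF^3$, we get
\eqref{sum}. If its right side is finite, the series converges in
$\EE^2(\mu)$, so by (i) its traces can be computed termwise.

Now fix $\phi\in C_c^\infty(\R)$ with $\phi=1$ near $0$. To extend $\rho_0$, take
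\[
\psi=\phi,\qquad u_j=P_j\rho_0,\qquad
b_j=\min\Bigl\{k^2,\frac{k(1+\sigma k^2)}{1+\delta k}\Bigr\}.
\]
Then $r_j=k$ and
\[
w_j\le2k^{2-1/p}(1+\sigma k^2)b_j^{-1/p}\le2\alpha(k)+2\sigma k^{4-3/p}.
\]
The sum has traces $(\rho_0,0)$, and its norm is bounded by $C$ times \eqref{N0}.

To extend $q_0$, take $\psi(t)=t\phi(t)$, $u_j=b_j^{-1}P_jq_0$ and $b_j=r_j^2$,
where
\[
r_j=\max\bigl\{k,\ \min\{\sigma k^2,\ k\sqrt{\sigma/\delta}\}\bigr\}
\]
and $\sqrt{\sigma/\delta}:=\infty$ if $\delta=0$. Since $r_j/k$ is
nondecreasing, $r_{j+1}\ge2r_j$. Since $r_j$ is at least the inner minimum,
$\sigma k^2\le r_j+\delta r_j^2$. Hence
\begin{align*}
w_j/b_j&=r_j^{-3/p}(r_j+1+\delta r_j^2+\sigma k^2)
\le3\bigl(r_j^{1-3/p}+\delta r_j^{2-3/p}\bigr)\\
&\le3\bigl(k^{1-3/p}+(\sigma k^2)^{1-3/p}+\delta k^{2-3/p}
+\delta^{3/2p}\sigma^{1-3/2p}k^{2-3/p}\bigr).
\end{align*}
The last step uses $r_j\le\max\{k,\sigma k^2\}$ for the first term and
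$r_j\le\max\{k,k\sqrt{\sigma/\delta}\}$ for the second. The sum has traces
$(0,q_0)$, and its norm is bounded by $C$ times \eqref{N1}. Adding the two
sums gives $\eta$.
\end{proof}

\end{document}
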